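\documentclass[11pt,reqno]{amsart}

\usepackage{amsfonts,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{hyperref}

\newtheorem{Thm}{Theorem}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Lemma}[Prop]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Prop]{Definition}
\newtheorem{Rmk}[Prop]{Remark}
\newtheorem{Question}{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\om}{\omega}
\newcommand{\p}{\partial}
\newcommand{\Int}{\operatorname{Int}}

\numberwithin{equation}{section}

\begin{document}

\title[On Non-Separating Contact Hypersurfaces and Areas of Spheres]{On Non-Separating Contact Hypersurfaces and the Areas of Symplectic Spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Albers, Bramham and Wendl that a contact type hypersurface in a closed symplectic $4$--manifold separates if it has Giroux torsion, is partially planar, or has a cap containing a nonnegative symplectic sphere. To each contact form we assign a number which scales linearly and is monotone under all symplectic cobordisms. It is always positive, a symplectic cut shows that it is finite in the cases at hand, and a non-separating embedding would make it smaller than itself.
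\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

\subsection{Main results}\label{subsec:main}

Let $(W,\om)$ be a closed, connected symplectic $4$--manifold and $(M,\xi)$ a closed, cooriented contact $3$--manifold. An embedding $M\hookrightarrow W$ has \emph{contact type} if, for some contact form $\lambda$ defining $\xi$, it extends to a symplectic embedding of a collar $((-\delta,\delta)\times M,d(e^t\lambda))$. It is \emph{separating} if $W\setminus M$ is disconnected. A \emph{symplectic cap} of $(M,\xi)$ is a compact, connected symplectic manifold whose boundary has a collar $([0,\delta)\times M,d(e^t\lambda))$. The purpose of this paper is to give a simpler proof of the following result.

\begin{Thm}[{Albers--Bramham--Wendl \cite[Theorem~1]{ABW}}]\label{thm:main}
Assume that at least one of the following holds:
\begin{enumerate}
\item $(M,\xi)$ has Giroux torsion;
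\item $(M,\xi)$ is planar or partially planar;
\item some symplectic cap of $(M,\xi)$ contains an embedded symplectic sphere $S$ with $S\bullet S\ge0$.
\end{enumerate}
Then $(M,\xi)$ has no non-separating contact type embedding into a closed symplectic $4$--manifold.
\end{Thm}

We recall the terms in (1) and (2), writing $S^1=\R/\Z$. \emph{Giroux torsion} is the existence of a contact embedding of $T^2\times[0,1]$, with coordinates $(x,y,s)$ and contact form
\begin{equation}\label{eqn:torsion}
\cos(2\pi s)\,dx+\sin(2\pi s)\,dy.
\end{equation}

For (2), take finitely many closed, connected contact manifolds $(M_i,\xi_i)$ with supporting open books $p_i:M_i\setminus B_i\to S^1$. Thus $\xi_i$ has a contact form $\lambda_i$ such that the binding $B_i$ consists of Reeb orbits and $dp_i\wedge d\lambda_i>0$. We use the standard normalization near the binding, as in \cite[\S1.1]{ABW}. Each binding component has a solid torus neighborhood $\{\rho\le\epsilon\}$ with positively oriented coordinates $(\theta,\rho,\phi)$, where $\theta\in S^1$ runs positively along the binding and $(\rho,\phi)$, $\phi\in S^1$, are polar coordinates on a disk. In it the pages are $\{\phi=\text{const}\}$, and
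\begin{equation}\label{eqn:binding}
\xi_i=\ker\big(d\theta+g(\rho)\,d\phi\big).
\end{equation}
To take the \emph{contact fiber sum} along two binding components, replace each of the two solid tori by $S^1\times[0,\epsilon]\times S^1$, and glue these along $\{\rho=0\}$, using $(\theta,-\rho,-\phi)$ as coordinates on the second. The resulting $S^1\times[-\epsilon,\epsilon]\times S^1$ carries the contact structure \eqref{eqn:binding}, with $g$ altered near $\rho=0$ so that it is smooth and $g'>0$.

\begin{Def}\label{def:planar}
The manifold $(M,\xi)$ is \emph{partially planar} if it results from the $(M_i,\xi_i)$ by fiber sums along some disjoint pairs of binding components, and one of the open books has pages of genus zero. \emph{Planar} is the case of one open book and no sums.
\end{Def}

The idea of our proof is the following. Let $\A(M,\lambda)$ be the infimum of the areas of symplectic spheres of self-intersection zero in caps of $(M,\lambda)$, where the caps may have additional pseudoconvex boundary. Then $\A(M,c\lambda)=c\,\A(M,\lambda)$ for $c>0$. If $M\subset W$ does not separate, deleting $(0,\epsilon)\times M$ from $W$ leaves a connected cobordism, and attaching it turns any cap of $(M,\lambda)$ into a cap of $(M,e^\epsilon\lambda)$. Hence
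\[
e^\epsilon\A(M,\lambda)\le\A(M,\lambda).
\]
It remains to show that $\A$ is never zero (\S\ref{sec:compactness}), and that it is finite under each of the three hypotheses (\S\ref{sec:cut}).

The proof in \cite{ABW} studies punctured holomorphic curves in an infinite chain of copies of $W\setminus M$, using Morse--Bott asymptotics, SFT compactness and the intersection theory of punctured curves. The simplest later proof that we know is due to Wendl \cite[Theorem~3 and Corollary~2]{Wen13a}; see \cite[Theorem~1.29]{LVW} for an extension to spinal open books. It reduces (1) and (2) to (3) by constructing symplectic $2$--handles and round handles and closing off the remaining boundary, with Giroux torsion entering through the planar torsion of \cite{Wen13b}. It then appeals to the infinite chain argument of \cite{ABW}, which needs a transversality theorem for periodic almost complex structures and a uniform bound confining the curves.

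Here the scaling inequality replaces the infinite chain, and one explicit change of coordinates replaces both kinds of handles. No boundary has to be closed off, and Giroux torsion is treated directly from \eqref{eqn:torsion}. The only holomorphic curves are closed spheres in a compact manifold. We use the textbook facts about them listed in \S\ref{subsec:background}, and no theorem on fillings, on the existence of caps, or on the classification of ruled surfaces.

\begin{Rmk}
Several ingredients come from earlier work. Deleting a collar to obtain a cobordism from a larger contact form to a smaller one appears in Geiges--Zehmisch \cite[\S4.5]{GZ}, who credit M.~D\"orner. There it is combined with an action bound for Reeb orbits to show that round spheres and ellipsoids separate. The invariant $\A$ makes this idea work with no knowledge of the Reeb dynamics. A related argument for the ECH spectrum and disconnected convex boundaries is due to Beiner \cite[Theorem~3.1]{Bei}. The proof in \S\ref{sec:compactness} combines McDuff's method of sweeping out a manifold by spheres \cite{McD}, also used in \cite{ABW}, with the area estimate behind Gromov's non-squeezing theorem \cite{Gro}. The construction in \S\ref{sec:cut} is Lerman's symplectic cut \cite{Ler}. Topologically it gives the cobordisms of Eliashberg \cite{Eli} and Wendl \cite{Wen13a}, and for Giroux torsion it is close to Gay's toric construction \cite{Gay}, including the rotation of a plane field along the boundary.
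\end{Rmk}

Two further results of \cite{ABW} follow with little extra work.

\begin{Cor}\label{cor:further}
A closed contact type hypersurface $(M,\xi)\subset(W,\om)$ also separates in each of the following cases:
\begin{enumerate}
\item[(i)] there is a connected symplectic cobordism from $(M,\xi)$ to a connected contact manifold satisfying a hypothesis of Theorem~\ref{thm:main}, e.g.~one given by contact $(-1)$--surgeries;
\item[(ii)] $W$ contains an embedded symplectic sphere $S$ with $S\bullet S\ge0$.
\end{enumerate}
\end{Cor}

\subsection{Open questions}

The scaling argument needs the collar $d(e^t\lambda)$, so it does not address the embeddings of weak contact type considered in \cite{Wen13a,LVW}. We also bypass property~$(\star)$, the auxiliary condition on punctured curves through which \cite{ABW} proves cases (1) and (2). We have not compared the two criteria.

\begin{Question}
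Does property~$(\star)$ imply that $\A$ is finite?
\end{Question}

\section{Pseudoholomorphic spheres and partial caps}

\subsection{Technical background}\label{subsec:background}

Let $(Y,\om)$ be a compact symplectic $4$--manifold, possibly with boundary, and $J$ a compatible almost complex structure. A \emph{$J$--sphere} is a nonconstant $J$--holomorphic map $u:S^2\to Y$, and it is \emph{simple} if it is not a multiple cover. Its area $\int u^*\om$ is positive, so it cannot lie in a region where $\om$ is exact. We need five standard facts.

\begin{enumerate}
\item[(F1)] \emph{Monotonicity} \cite[Chapter~II]{Hum}. Let $O\subset\Int Y$ be open and $K\subset O$ compact. There is a constant $\hbar>0$, depending only on $K$ and $(O,\om|_O,J|_O)$, such that every $J$--sphere meeting $K$ has area at least $\hbar$.

\item[(F2)] \emph{Genericity} \cite[\S3.1 and Remark~3.2.3]{MS}. Let $U\subset\Int Y$ be open. After a perturbation of $J$ that leaves it unchanged outside $U$, the unparametrized simple $J$--spheres in $\Int Y$ that meet $U$ form, in each homology class $A$, a manifold of dimension $2c_1(A)-2$. In particular they all have $c_1\ge1$, and at most countably many have $c_1=1$.

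\item[(F3)] \emph{Compactness} \cite[Theorem~5.3.1 and Proposition~2.5.1]{MS}. Suppose $q_k\to q$ and each $q_k$ lies on a $J$--sphere in the class $A$. Then $A=\sum m_i[v_i]$ for integers $m_i\ge1$ and finitely many simple $J$--spheres $v_i$, whose images have a connected union containing~$q$.

\item[(F4)] \emph{Adjunction} \cite[\S2.6]{MS}. A simple $J$--sphere in $\Int Y$ in the class $A$ is embedded if and only if $c_1(A)=A\bullet A+2$.

\item[(F5)] \emph{Local foliation} \cite{HLS}, \cite[Chapter~2]{Wen18}. An embedded $J$--sphere in $\Int Y$ with self-intersection zero has a neighborhood foliated by embedded $J$--spheres homologous to it.
\end{enumerate}

\subsection{The invariant $\A$ and the main results}\label{subsec:invariant}

A boundary $(M,\lambda)$ of a symplectic manifold is \emph{concave} if it has a collar $([0,\delta)\times M,d(e^t\lambda))$, and \emph{convex} if it has a collar $((-\delta,0]\times M,d(e^t\lambda))$. We keep track of the contact form, and not only of its kernel. A \emph{cobordism from $(M_-,\lambda_-)$ to $(M_+,\lambda_+)$} is a compact symplectic $4$--manifold with concave boundary $(M_-,\lambda_-)$, convex boundary $(M_+,\lambda_+)$ and no other boundary, each component of which meets $M_+$. It need not be exact.

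\begin{Def}\label{def:cap}
A \emph{partial cap} of $(M,\lambda)$ is a compact, connected symplectic $4$--manifold $(X,\om)$ with $\p X=M\sqcup N$, where $(M,\lambda)$ is concave and $N$, which may be empty, carries a $1$--form $\alpha$ such that
\begin{equation}\label{eqn:pseudoconvex}
\alpha\wedge\om|_{TN}>0\qquad\text{and}\qquad\alpha\wedge d\alpha\ge0
\end{equation}
for the boundary orientation. A \emph{$0$--sphere} is an embedded symplectic sphere in $\Int X$ with self-intersection zero. We set
\[
\A(M,\lambda)=\inf\Big\{\int_S\om\ \Big|\ S\text{ is a $0$--sphere in a partial cap of }(M,\lambda)\Big\},
\]
with $\inf\emptyset=\infty$.
\end{Def}

\begin{Lemma}\label{lemma:formal}
The invariant $\A$ has the following properties.
\begin{enumerate}
\item[(a)] $\A(M,c\lambda)=c\,\A(M,\lambda)$ for every constant $c>0$.
\item[(b)] If there is a cobordism from $(M_-,\lambda_-)$ to $(M_+,\lambda_+)$, then $\A(M_-,\lambda_-)\le\A(M_+,\lambda_+)$.
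\item[(c)] Whether $\A(M,\lambda)$ is finite depends only on the contact structure.
\end{enumerate}
\end{Lemma}

\begin{proof}
For (a), multiply the symplectic forms by $c$. For (b), glue the cobordism to any partial cap of $(M_+,\lambda_+)$. For (c), let $\lambda'=e^h\lambda$ and choose $c$ with $h+\log c>0$. The region $\{0\le t\le h+\log c\}$ in $(\R\times M,d(e^t\lambda))$ is a cobordism from $(M,\lambda)$ to $(M,c\lambda')$. So $\A(M,\lambda)\le c\,\A(M,\lambda')$, and the roles of $\lambda$ and $\lambda'$ can be exchanged.
\end{proof}

Theorem~\ref{thm:main} will be deduced in \S\ref{sec:proofs} from the next two statements.

\begin{Thm}\label{thm:finite}
Suppose $(M,\ker\lambda)$ satisfies hypothesis \textup{(3)} of Theorem~\ref{thm:main}, or is connected and satisfies \textup{(1)} or \textup{(2)}. Then $\A(M,\lambda)<\infty$.
\end{Thm}

\begin{Thm}\label{thm:positive}
For every contact form $\lambda$ on a nonempty closed $3$--manifold $M$, we have $\A(M,\lambda)>0$.
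\end{Thm}

\section{Giroux torsion, open books and symplectic cuts}\label{sec:cut}

In this section we prove Theorem~\ref{thm:finite}. Cases (1) and (2) have the following structure in common.

\begin{Def}\label{def:ridge}
A \emph{ridge} in $(M,\lambda)$ is a finite union $B$ of circles and tori with disjoint neighborhoods of the form $S^1\times F$. Here $F$ is either a disk $\{\rho\le\epsilon\}$ with polar coordinates $(\rho,\phi)$, or an annulus with coordinates $(\rho,\phi)\in[-\epsilon,\epsilon]\times S^1$. In each neighborhood we require that $B=\{\rho=0\}$ and
\[
\lambda=f(\rho)\big(d\theta+g(\rho)\,d\phi\big),\qquad f>0,\qquad\rho f'(\rho)<0\ \text{ for }\rho\ne0,
\]
where $\theta$ is the coordinate on the first factor.
\end{Def}

\begin{Prop}\label{prop:cut}
Let $M$ be connected and $B\subset(M,\lambda)$ a ridge. Suppose there is a $1$--form $\alpha$ on $M\setminus B$ such that:
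\begin{enumerate}
\item[(i)] $\alpha\wedge d\lambda>0$ and $\alpha\wedge d\alpha\ge0$;
\item[(ii)] $\alpha=\pm d\phi$ on each component of each $(S^1\times F)\setminus B$;
\item[(iii)] $\ker\alpha$ is tangent to a properly embedded surface $P\subset M\setminus B$ which is diffeomorphic to a sphere with finitely many punctures.
\end{enumerate}
Then $\A(M,\lambda)<\infty$.
\end{Prop}

\begin{proof}
For each component of $B$, choose a constant $c$ with $f|_{\p F}<c<f(0)$. Then choose $T$ so large that $e^{-T}f(0)<c$ for every component. We modify $([-T,0]\times M,d(e^t\lambda))$ over each neighborhood $S^1\times F$.

Put $\sigma=g(\rho)\,d\phi$. This is a smooth $1$--form on $F$, and $d\sigma$ is an area form by the contact condition. With $\mu=e^tf$ we have $d(e^t\lambda)=d\mu\wedge d\theta+d(\mu\sigma)$. On the set $\{\mu<c\}$, replace the coordinates $(t,\theta)$ by
\[
z=\sqrt{(c-\mu)/\pi}\;e^{-2\pi i\theta}\in\C.
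\]
Then $d\mu\wedge d\theta$ becomes the standard area form $\om_0$ of $\C$. So $\{\mu<c\}\subset[-T,0]\times S^1\times F$ is identified symplectically with the complement of $\{z=0\}$ in
\begin{gather*}
H=\big\{(z,w)\in\C\times F\ \big|\ e^{-T}f(w)\le c-\pi|z|^2\le f(w)\big\},\\
\om=\om_0+d\big((c-\pi|z|^2)\,\sigma\big).
\end{gather*}
Along $\{z=0\}$ this form equals $\om_0+c\,d\sigma$, so it is symplectic on all of $H$. By the choice of $c$ and $T$, the set $\{\mu<c\}$ contains a neighborhood of the sides $[-T,0]\times S^1\times\p F$ and of the bottom $\{-T\}\times S^1\times F$. We may therefore replace each $[-T,0]\times S^1\times F$ by the corresponding $H$. The result $(X,\om)$ is compact and has concave boundary $(M,e^{-T}\lambda)$. It is connected, since every point outside the sets $\{z=0\}$ is joined to the bottom by decreasing $t$.

Let $N$ be the rest of $\p X$. Outside the pieces $H$ it is part of $\{0\}\times M$, while
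\[
N\cap H=\{\pi|z|^2+f(\rho)=c\}.
\]
On this set $\rho\ne0$, hence $f'(\rho)\ne0$ and we can solve for $\rho$. So $N$ is smooth, and each component of $N\cap H$ is a solid torus with coordinates $(z,\phi)$. Away from the core circles $\{z=0\}$, the pair $(N,\om|_{TN})$ is an open subset of $(M\setminus B,d\lambda)$, with the same orientation. There (i) gives \eqref{eqn:pseudoconvex}. By (ii), $\alpha$ extends over the core circles as the closed form $\pm d\phi$. On the solid tori $\alpha\wedge\om=\pm d\phi\wedge\om_0$ is nowhere zero, so it is positive by continuity. Thus $X$ is a partial cap of $(M,e^{-T}\lambda)$.

By (ii) and properness, $P$ meets the neighborhoods $S^1\times F$ in finitely many annuli $\{\phi=\text{const},\ 0<\pm\rho\le\epsilon\}$, and these are the ends of $P$. Replacing each of them by the corresponding disk $\{\phi=\text{const}\}$ in $N\cap H$ gives an embedded sphere in $N$. It is tangent to $\ker\alpha$, hence symplectic. Pushing it slightly into a collar of $N$ gives a symplectic sphere in $\Int X$ with a disjoint parallel copy, that is, a $0$--sphere. Now apply Lemma~\ref{lemma:formal}(a).
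\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
By Lemma~\ref{lemma:formal}(c), we are free to choose the contact form.

\textbf{Case 1: Giroux torsion.}
The model \eqref{eqn:torsion} extends to $T^2\times[-\delta,1+\delta]$ for some $\delta\in(0,\frac14)$. Indeed, extend $\p_s$ to a section of $\xi$ near $T^2\times[0,1]$, and use its flow to extend the coordinates. Then $\xi$ is the kernel of $\cos(2\pi\tilde s)\,dx+\sin(2\pi\tilde s)\,dy$ for a function $\tilde s$ equal to $s$ on $T^2\times[0,1]$. The contact condition gives $\p_s\tilde s>0$, so we can use $\tilde s$ in place of $s$.

Choose $\lambda$ equal to \eqref{eqn:torsion} on this larger domain, and let $B=\{s=\frac14\}\cup\{s=\frac34\}$. This is a ridge with $\epsilon=\frac18$ and $f(\rho)=\cos(2\pi\rho)$, in the respective coordinates
\[
(\theta,\rho,\phi)=(y,\,s-\tfrac14,\,x)\qquad\text{and}\qquad(\theta,\rho,\phi)=(-y,\,s-\tfrac34,\,x).
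\]
Define $\psi(s)$ to be $0$ on $[0,\frac14)$, $\frac12$ on $(\frac14,\frac34)$ and $1$ on $(\frac34,1]$. Extend it smoothly over $[-\delta,0]$ and $[1,1+\delta]$, with $\psi'\ge0$ and with $\psi(s)=s$ near $-\delta$ and $1+\delta$. Set
\[
\alpha=\cos(2\pi\psi(s))\,dx+\sin(2\pi\psi(s))\,dy
\]
on the domain minus $B$, and $\alpha=\lambda$ on the rest of $M$. On the domain we have $|\psi(s)-s|<\frac14$, so
\[
\alpha\wedge d\lambda=\cos\big(2\pi(\psi(s)-s)\big)\,\lambda\wedge d\lambda>0,\qquad\alpha\wedge d\alpha=\psi'(s)\,\lambda\wedge d\lambda\ge0.
\]
Also $\alpha=\pm dx$ for $0\le s\le1$. Proposition~\ref{prop:cut} applies with the annulus $P=\{x=0,\ \frac14<s<\frac34\}$.

\textbf{Case 2: partially planar manifolds.}
Near a binding component of $M_i$, write $\lambda_i=h\,(d\theta+g(\rho)\,d\phi)$ with $h$ a positive function. For $\rho>0$,
\[
d\phi\wedge d\lambda_i=-\p_\rho h\;d\theta\wedge d\rho\wedge d\phi.
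\]
So the condition $dp_i\wedge d\lambda_i>0$ says exactly that $\p_\rho h<0$, and does not involve $g$. Choose a constant $L$ with $L-\rho^2>h$ in all these neighborhoods. Choose also a nonincreasing function $\chi(\rho)$, equal to $1$ near $0$ and to $0$ near $\epsilon$. Replace $h$ by $\tilde h=(1-\chi)h+\chi\,(L-\rho^2)$. For $\rho>0$ we still have
\[
\p_\rho\tilde h=(1-\chi)\,\p_\rho h-2\rho\chi+\chi'\,(L-\rho^2-h)<0.
\]

Now perform the fiber sums, which alter only $g$. Let $B\subset M$ consist of the remaining binding circles and the gluing tori. The modified forms fit together into a contact form $\lambda$ for $\xi$, equal to $(L-\rho^2)(d\theta+g(\rho)\,d\phi)$ near $B$. Hence $B$ is a ridge, after shrinking $\epsilon$. The $p_i$ define a fibration $p:M\setminus B\to S^1$ with $dp\wedge d\lambda>0$. Let $\alpha$ be $dp$ times a positive function, chosen so that $\alpha=\pm d\phi$ in the neighborhoods of $B$. Then $\alpha\wedge d\alpha=0$, and Proposition~\ref{prop:cut} applies with $P$ a page of genus zero.

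\textbf{Case 3: a cap containing a sphere.}
After attaching a collar, we may assume that $S$ lies in the interior of the cap. Perform small symplectic blowups at $S\bullet S$ distinct points of $S$. The boundary is unchanged, and the proper transform of $S$ is a $0$--sphere.
\end{proof}

\section{The maximum principle and compactness}\label{sec:compactness}

We first show that the extra boundary of a partial cap is a barrier for holomorphic spheres. This property of weakly pseudoconvex boundaries is known (cf.~\cite{Hin,DS}), and we include a proof.

\begin{Lemma}\label{lemma:barrier}
Let $(Y,\om)$ be a compact symplectic $4$--manifold, and $N$ a union of boundary components with a $1$--form $\alpha$ satisfying \eqref{eqn:pseudoconvex}. Let $J$ be a compatible almost complex structure preserving $\eta=\ker\alpha\subset TN$. Then every $J$--sphere in $Y$ that meets $N$ is contained in $N$.
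\end{Lemma}

\begin{proof}
Let $r\le0$ be a collar coordinate with $N=\{r=0\}$, and put $\beta=-dr\circ J$. Let $R$ span $\ker\om|_{TN}$, with $\alpha(R)>0$. For nonzero $v\in\eta$, the bases $(R,v,Jv)$ of $TN$ and $(-JR,R,v,Jv)$ of $TY$ are positive. So $-JR$ points outward, i.e.~$\beta(R)>0$. Since $\beta$ vanishes on $\eta$, its restriction to $N$ is a positive multiple of $\alpha$. Thus \eqref{eqn:pseudoconvex} gives $d\beta(v,Jv)\ge0$ for $v\in\eta$.

The plane field $\ker dr\cap\ker\beta$ extends $\eta$ to the collar. By smoothness, its vectors satisfy $d\beta(v,Jv)\ge-C|r||v|^2$, where $C$ denotes a constant that may grow from line to line. An arbitrary vector $v$ differs from its orthogonal projection to this plane field by a vector of length at most $C(|dr(v)|+|\beta(v)|)$. Hence, for all $v$ near $N$,
\begin{equation}\label{eqn:Levi}
d\beta(v,Jv)\ge-C\,|v|\,\big(|r||v|+|dr(v)|+|\beta(v)|\big).
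\end{equation}

Let $u$ be a $J$--sphere, and $x+iy$ a holomorphic coordinate on a small disk about a point of $u^{-1}(N)$. The function $h=r\circ u\le0$ satisfies
\[
h_x=dr(u_x),\qquad h_y=-\beta(u_x),\qquad\Delta h=d\beta(u_x,Ju_x).
\]
So \eqref{eqn:Levi} gives $\Delta h+C|\nabla h|-Ch\ge0$. Write $C|\nabla h|=b\cdot\nabla h$ with $b$ bounded. Since $h$ attains the maximum value $0$, the strong maximum principle \cite[Theorem~3.5]{GT} shows that it vanishes on the disk. Therefore $u^{-1}(N)$ is open and closed in $S^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:positive}]
Fix a compatible almost complex structure $J_0$ on the collar
\[
Z=([-3,0]\times M,d(e^t\lambda)).
\]
Let $\hbar>0$ be the constant of (F1) for $O=\Int Z$ and $K=[-2,-1]\times M$. It is chosen independently of any cap, and we claim that $\A(M,\lambda)\ge\hbar$.

Suppose instead that a partial cap $X$, with $\p X=M\sqcup N$, contains a $0$--sphere $S$ of area less than $\hbar$. Let $Y=Z\cup_MX$ and $\Omega=\Int Y$. Choose a compatible $J$ on $Y$ which equals $J_0$ on $Z$ and preserves the symplectic subbundles $TS$ along $S$ and $\ker\alpha$ along $N$. Make it generic in $U=\Int X\setminus S$, as in (F2). By (F4), $c_1([S])=2$. No $J$--sphere lies in $Z$, where $\om$ is exact, so every simple $J$--sphere in $\Omega$ other than $S$ meets $U$. Thus all simple $J$--spheres in $\Omega$ have $c_1\ge1$, and at most countably many have $c_1=1$. Let $E$ be the union of the images of the latter.

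The set $E$ has measure zero, and $\Omega\setminus E$ is connected. Indeed, take two points outside $E$ in a coordinate ball. The rays from either of them through $E$ sweep out countably many smooth images of $3$--manifolds, hence a set of measure zero. So the two points can be joined by two segments that miss $E$. Chains of such balls connect any two points of $\Omega\setminus E$.

Let $G$ be the union of all embedded $J$--spheres in $\Omega$ in the class $[S]$. It contains $S$ and is open by (F5), so $G\setminus E$ is nonempty and open in $\Omega\setminus E$. We show that it is also closed there. Let $q\in\Omega\setminus E$ be a limit of points of $G$, and let $[S]=\sum m_i[v_i]$ be given by (F3), with $q$ on $v_1$.

Each $v_i$ has area less than $\hbar$, so it misses $K$. As it does not lie in $Z$, it also misses $\{-3\}\times M$. If some $v_i$ met $N$, then Lemma~\ref{lemma:barrier} and the connectedness of their union would force all of them into $N$, whereas $q\notin N$. So all the $v_i$ lie in $\Omega$, and
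\[
2=\sum m_i\,c_1([v_i]),\qquad c_1([v_i])\ge1.
\]
Since $q\notin E$, we have $c_1([v_1])\ge2$. Hence $v_1$ is the only sphere and $m_1=1$. It is embedded by (F4), so $q\in G$.

It follows that $G\supset\Omega\setminus E$. Since $K$ has positive measure, some $J$--sphere in the class $[S]$ meets $K$. Its area is less than $\hbar$, contradicting (F1).
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:main}}

Suppose $M\subset W$ is a non-separating contact type hypersurface, with collar $((-\delta,\delta)\times M,d(e^t\lambda))$. For $0<\epsilon<\delta$, let
\[
V=W\setminus\big((0,\epsilon)\times M\big).
\]
Its interior is diffeomorphic to $W\setminus M$, so $V$ is connected. It has convex boundary $(M,\lambda)$ at $t=0$ and concave boundary $(M,e^\epsilon\lambda)$ at $t=\epsilon$. Lemma~\ref{lemma:formal} gives
\[
e^\epsilon\A(M,\lambda)=\A(M,e^\epsilon\lambda)\le\A(M,\lambda).
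\]
Since $\A(M,\lambda)>0$ by Theorem~\ref{thm:positive}, we conclude that
\begin{equation}\label{eqn:infinite}
\A(M,\lambda)=\infty\quad\text{for every non-separating contact type hypersurface.}
\end{equation}
If $M$ is disconnected, each of its components is also non-separating, so \eqref{eqn:infinite} applies to them as well. By Theorem~\ref{thm:finite}, none of the hypotheses (1), (2), (3) can hold. \qed

\subsection{Proof of Corollary~\ref{cor:further}}

Suppose $M$ does not separate. By \eqref{eqn:infinite}, it suffices to show that $\A(M,\lambda)<\infty$. In case (i) this follows from Lemma~\ref{lemma:formal} and Theorem~\ref{thm:finite}. In case (ii), cut $W$ along $M$ to obtain a connected cobordism $W_1$ from $(M,\lambda)$ to itself. The sphere $S$ lifts to the infinite cyclic cover of $W$ assembled from copies of $W_1$, and the lift lies in the interior of finitely many consecutive copies. Their union is a partial cap of $(M,\lambda)$, with $\alpha=\lambda$ on its convex boundary. Blowing up $S\bullet S$ points of the lift produces a $0$--sphere. \qed

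\end{document}
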